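\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\title{On polynomial weights, iterated commutators and the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cT{\mathcal{T}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\xn{\mathfrak{n}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Proof}{\noindent Proof: }
\newcommand{\Remark}{\noindent Remark: }
\newcommand{\bb}{\hfill$\Box$\medskip}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\begin{document}
\maketitle

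\begin{abstract}
A function on $\RR^n$ decays to order $\alpha$ along a real polynomial $P$ when it is dominated by $e^{-c\abs{P}^\alpha}$ for some $c>0$. For arbitrary $P$ and $Q$ and for $1<\alpha,\beta\le\infty$, we determine when a nonzero Schwartz function can decay to order $\alpha$ along $P$ while its Fourier transform decays to order $\beta$ along $Q$. If the operators $P(x)$ and $Q(D)$ are given the weights $1-1/\alpha$ and $1-1/\beta$, this happens exactly when all their iterated commutators of weight greater than one vanish. We also prove that the sublevel sets of $P$ and $Q$ form annihilating pairs in $L^2$, at all levels, unless $P$ and $Q$ depend on orthogonal sets of variables. No ellipticity, homogeneity or nondegeneracy is assumed. Extensions to tempered distributions and to dispersive equations are given.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Hardy \cite{Hardy} and Morgan \cite{Morgan}, a classical way to express that a function and its Fourier transform cannot both be small is to consider the two inequalities
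$$ \abs{f(x)}\le Ce^{-c\abs x^\alpha},\qquad \abs{\hat f(\xi)}\le Ce^{-c\abs\xi^\beta}. $$
For $\alpha,\beta>1$, they are satisfied by a nonzero function, with some positive constants $c$ and $C$, if and only if $\frac1\alpha+\frac1\beta\ge1$ (see \cite{Morgan,GS}, and \cite{BDJ} for several variables). The limiting case $\alpha=\beta=\infty$ says that $f$ and $\hat f$ cannot both have compact support. More generally, a pair of sets $(E,F)$ is called (weakly) annihilating \cite{HJ} if no nonzero $f\in L^2$ is carried by $E$ while $\hat f$ is carried by $F$. Two sets of finite measure always form such a pair \cite{AB,Benedicks}.

Much less is known, however, about concentration near an unbounded algebraic variety. The natural problem is to decide, for two real polynomials $P$ and $Q$, whether a nonzero function can satisfy
\begin{equation}\label{problem}
\abs{f(x)}\le Ce^{-c\abs{P(x)}^\alpha},\qquad \abs{\hat f(\xi)}\le Ce^{-c\abs{Q(\xi)}^\beta},
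\end{equation}
and in particular whether the sets $\{\abs P\le A\}$ and $\{\abs Q\le B\}$ form an annihilating pair. These sets may have infinite measure, and (\ref{problem}) imposes no decay on the zero sets of $P$ and $Q$, so that it does not provide the entire functions on which the classical proofs rely.

This problem has been studied for special polynomials. Shubin, Vakilian and Wolff \cite{SVW} proved that sufficiently thin sets form annihilating pairs, and their theorem covers two nondegenerate quadratic forms when $AB$ is small. Demange treated weights which are products of powers of the coordinates \cite{Demange05}, and used the Bargmann transform to obtain theorems of Hardy type for nondegenerate quadratic forms, notably the Lorentz form \cite{Demange09}. This circle of questions is surveyed in \cite{BD}. Recent work deals with positive semidefinite forms \cite{CGM} and with general rates of decay \cite{Neyt}, and Wang and Wang \cite{WW} have shown that the smallness assumption cannot be removed from the theorem on thin sets. As far as we know, the problem has remained open for general polynomials, even in the case of supports.

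In this paper, we show that the answer can be read in the Lie algebra generated by the multiplication operator $P(x)$ and the differential operator $Q(D)$. We give $P(x)$ the weight $1-\frac1\alpha$ and $Q(D)$ the weight $1-\frac1\beta$, and we define the weight of an iterated commutator as the sum of the weights of its entries. When $\alpha=\infty$, the first condition in (\ref{problem}) means that $P$ is bounded on the support of $f$, and similarly for $\beta$. Our main result (Theorem \ref{main}) is the following criterion:

\begin{quote}
For $1<\alpha,\beta\le\infty$, the conditions (\ref{problem}) are satisfied by a nonzero Schwartz function, for some $c,C>0$, if and only if every iterated commutator of $P(x)$ and $Q(D)$ of weight greater than one is zero.
\end{quote}

The condition of Morgan is the case of the single commutator $[x,D]=i$, whose weight is $2-\frac1\alpha-\frac1\beta$. If $\alpha=\beta$, the criterion says that the Lie algebra has to be nilpotent of step at most $\frac{\alpha}{\alpha-1}$. The same statement holds for any finite number of polynomial conditions, which may be imposed at different times on a solution of a dispersive equation $i\partial_tu=S(D)u$.

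We also obtain results which require no smoothness and no further decay:
\begin{itemize}
\item Assume that the polynomial $\nabla P(x)\cdot\nabla Q(\xi)$ in $2n$ variables is not zero. If $\frac1\alpha+\frac1\beta<1$, no nonzero function of $L^2$ satisfies (\ref{problem}) (Theorem \ref{morgan}).
\item Under the same assumption, $\{\abs P\le A\}$ and $\{\abs Q\le B\}$ form an annihilating pair for all $A$ and $B$. The assumption is also necessary (Theorem \ref{annihilating}).
\item If $P=Q$ is any real polynomial of degree at least two, no nonzero measurable function satisfies (\ref{problem}) with $\alpha=\beta>1$. A tempered distribution with this decay is supported in an explicit algebraic hypersurface (Theorems \ref{distrib} and \ref{selfdual}).
\end{itemize}

The idea is easily explained in the case of supports. Multiplication by $P$ acts on $\hat f$ as a differential operator, so it does not enlarge the support of $\hat f$. If $P$ is bounded on the support of $f$, we can sum the exponential series, and multiplication by the phase $e^{itP}$ does not enlarge it either. But this phase moves the frequencies by $t\nabla P$, which for large $t$ is hardly compatible with a bound on $Q$. The argument is a relative of the Kleinecke--Shirokov theorem on commutators of bounded operators \cite{Kleinecke}.

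To reach all the commutators, we use products of several operators $e^{itP(x)}$ and $e^{itQ(D)}$. In degree two the phases are the second degree characters of Weil \cite{Weil}, and the products stay in a Lie group. In higher degree there is in general no such group. What replaces it is Proposition \ref{approx}: on a large cube, the matrix coefficients of such a product are close to polynomials of controlled degree in the parameters, so that Bernstein's inequality applies to them.

The appearance of nilpotent algebras should be compared with the theory of entire vectors of Goodman \cite{Goodman69,Goodman71} and Penney \cite{Penney}, and with the Gevrey spaces of ter Elst \cite{terElst}, where a finite dimensional Lie algebra is given in advance. Here finite dimensionality is part of the conclusion. For the existence half of our criterion, we follow Goodman's idea of averaging a vector against an entire function on a nilpotent group.

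Our results are qualitative: unlike \cite{SVW} and \cite{Demange05}, we do not prove the norm inequality known as strong annihilation, and we do not look for the best constant $c$ in the critical cases.

\section*{Notations}

We write $\cS$ for the Schwartz space of $\RR^n$, $\cS'$ for the space of tempered distributions, and $\norm\cdot$ for the norm of $L^2$. The product $\ip fh=\int f\bar h$ is extended to $\cS'\times\cS$. The Fourier transform is
$$ \cF f(\xi)=\hat f(\xi)=(2\pi)^{-n/2}\int f(x)e^{-ix\cdot\xi}dx, $$
and $D_j=-i\partial_j$, so that $Q(D)=\cF^{-1}Q(x)\cF$. We use the conventions $1/\infty=0$ and $0^0=1$. The constants $c$ and $C$ may change from one line to the next.

The Weyl algebra $\cW$ is the algebra of differential operators with complex polynomial coefficients. We recall that it is simple: by taking commutators with the $x_j$ and the $D_j$, one finds a nonzero constant in any nonzero two-sided ideal. We write $\ad_XB=[X,B]$, and we will use the identity
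\begin{equation}\label{binomial}
X^kB=\sum_{l=0}^k\binom kl(\ad_X^lB)\,X^{k-l}.
\end{equation}

The $2n$ operators $x_j$, $D_j$ are called letters. A word $Z$ is a product of letters in any order, and $\abs Z$ is its length. The topology of $\cS$ is defined by the norms
$$ \norm h_{(N)}=\max_{\abs Z\le N}\norm{Zh}. $$
We say that $B\in\cW$ has size $(p,M)$ if it can be written as $\sum c_ZZ$ with $\abs Z\le p$ and $\sum\abs{c_Z}\le M$. The formal adjoint of $B$ then has the same size, and $\norm{Bh}_{(N)}\le M\norm h_{(N+p)}$. The product of two operators of sizes $(p,M)$ and $(p',M')$ has size $(p+p',MM')$.

We will need three classical results.

\begin{prop}[Bernstein]\label{bernstein}
If $p$ is a complex polynomial in one variable of degree at most $K$, then for $s>0$ and $k\ge0$
$$ \abs{p^{(k)}(0)}\le(3K/s)^k\max_{[-s,s]}\abs p. $$
\end{prop}

Indeed, if $s=1$ and $\abs p\le1$ on $[-1,1]$, Bernstein's bound in the complex plane gives $\abs{p(z)}\le(\abs z+\sqrt{1+\abs z^2})^K\le e^{K\abs z}$, and it is enough to apply Cauchy's inequality on the circle $\abs z=k/K$.

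\begin{prop}[Remez inequality, \cite{BG}]\label{remez}
Given a ball $\Omega\subset\RR^n$, a point $\eta_0\in\RR^n$ and an integer $q$, there is a constant $C$ such that $\abs{p(\eta_0)}\le C\sup_E\abs p$ for every real polynomial $p$ of degree at most $q$ and every measurable set $E\subset\Omega$ which has at least half the measure of $\Omega$.
\end{prop}

\begin{prop}[Gelfand and Shilov, {\cite[Chapter IV]{GS}}]\label{gs}
For $0<w<1$, there are a nonzero entire function $\psi_w$ and constants $c,C>0$ such that, for real $u$ and $v$,
$$ \abs{\psi_w(u+iv)}\le C\exp\big(-c\abs u^{1/w}+C\abs v^{1/w}\big). $$
\end{prop}

\section{Polynomial observables and their exponentials}

\subsection{Definition of the observables}

Let $\cG$ be the group generated by $\cF$ and by the multiplications by $e^{iS(x)}$, where $S$ is any real polynomial. An element $V$ of $\cG$ is unitary on $L^2$, is an automorphism of $\cS$ and of $\cS'$, and satisfies $V^{-1}\cW V=\cW$.

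\begin{definition}
An observable is an operator $X=V^{-1}P(x)V$, where $P$ is a real polynomial and $V\in\cG$.
\end{definition}

The main examples are $P(x)$ and $Q(D)$. An observable is a symmetric element of $\cW$. The unitary group which it generates is $e^{itX}=V^{-1}e^{itP}V$, and lies in $\cG$. The map $(t,h)\mapsto e^{itX}h$ is continuous from $\RR\times\cS$ to $\cS$, and smooth in $t$.

\begin{prop}\label{basic}
If $X$ is an observable, there is an integer $c\ge1$ with the following properties. We have $\ad_X^lZ=0$ for every word $Z$ and every $l>c\abs Z$. For $B\in\cW$, $h\in\cS$, $t\in\RR$ and $N\ge0$, we have
\begin{equation}\label{conj}
e^{itX}Be^{-itX}=\sum_{l\ge0}\frac{(it)^l}{l!}\ad_X^lB,
\end{equation}
\begin{equation}\label{growth}
\norm{e^{itX}h}_{(N)}\le(2+\abs t)^{cN}\norm h_{(cN)}.
\end{equation}
\end{prop}

\Proof Suppose first that $X=P(x)$. Then $\ad_Xx_j=0$, $\ad_XD_j=i\partial_jP$ and $\ad_X^2D_j=0$, so the derivation $\ad_X$ is locally nilpotent on $\cW$. The two sides of (\ref{conj}) define automorphisms of $\cW$ which agree on the letters, hence everywhere. Conjugation by $V$ extends both facts to all observables.

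If $\ad_X^{c+1}$ vanishes on the letters, the first assertion follows from the Leibniz rule. By (\ref{conj}), the conjugate of a letter by $e^{-itX}$ has size $(c,(2+\abs t)^c)$ if $c$ is large enough. Since $\norm{Ze^{itX}h}=\norm{(e^{-itX}Ze^{itX})h}$, we get (\ref{growth}). \bb

\subsection{Decay along an observable}

It is convenient to express decay by a condition on moments, which makes sense for distributions.

\begin{definition}\label{decay}
Let $X$ be an observable and $0<\alpha\le\infty$. We say that $f\in\cS'$ decays to order $\alpha$ along $X$ if there are constants $C\ge1$ and $N$ such that, for all $k\ge0$ and $h\in\cS$,
\begin{equation}\label{moments}
\abs{\ip{X^kf}h}\le C^{k+1}k^{k/\alpha}\norm h_{(N)}.
\end{equation}
\end{definition}

Clearly $f$ decays along $V^{-1}P(x)V$ if and only if $Vf$ decays to the same order along $P(x)$. In particular, decay of $f$ along $Q(D)$ means decay of $\hat f$ along $Q$. The next proposition shows that the conditions (\ref{problem}) imply decay in this sense.

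\begin{prop}\label{examples}
Let $P$ be a real polynomial.
\begin{enumerate}
\item If $\alpha<\infty$ and $\int\abs fe^{c\abs P^\alpha}(1+\abs x)^{-M}dx<\infty$ for some $c>0$ and some $M$, then $f$ decays to order $\alpha$ along $P(x)$.
\item A tempered distribution supported in $\{\abs P\le A\}$ decays to order $\infty$ along $P(x)$.
\item If $f$ decays to order $\alpha$ along an observable $X$, so does $Bf$ for every $B\in\cW$.
\end{enumerate}
\end{prop}

\Proof The first point follows from $y^ke^{-cy^\alpha}\le C^kk^{k/\alpha}$ for $y\ge0$, since $\sup(1+\abs x)^M\abs h$ is a continuous norm on $\cS$.

For the second point, choose a smooth function $\chi$ equal to $1$ near $[-A,A]$ and supported in $[-A-1,A+1]$. Then $\ip{P^kf}h=\ip f{P^k\chi(P)h}$. For each $N$, the chain rule gives
$$ \norm{P^k\chi(P)h}_{(N)}\le C(k+1)^N(A+1)^k\norm h_{(N')} $$
with $C$ and $N'$ independent of $k$.

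The third point follows from (\ref{binomial}), in which only a fixed finite number of the operators $\ad_X^lB$ are not zero. \bb

\subsection{A family of test functions}

For an integer $s\ge2$ and a real number $\kappa\ge1$, we put
$$ \cT(s,\kappa)=\big\{h\in\cS:\ \norm h_{(N)}\le(s+N)^{\kappa(N+1)}\text{ for all }N\ge0\big\}. $$
We call Gevrey test function a function $\varphi\in C_c^\infty(\RR^n)$ such that $\abs{\partial^\mu\varphi}\le C_0^{\abs\mu+1}\abs\mu^{2\abs\mu}$ for some $C_0$ and all multi-indices $\mu$. There are mollifiers in this class. The Gevrey test functions supported in an open set $\Omega$ are therefore dense in $C_c^\infty(\Omega)$.

\begin{prop}\label{test}
A Gevrey test function belongs to $\cT(s,\kappa)$ for all $s\ge2$, where $\kappa$ depends only on $C_0$ and on a ball containing the support.

If $X$ is an observable and $\kappa\ge1$, there is $\kappa'$, independent of $s$, such that $Xh$ and $e^{itX}h$ belong to $\cT(s,\kappa')$ whenever $h\in\cT(s,\kappa)$ and $\abs t\le s$.
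\end{prop}

\Proof By induction on $N$, a word of length $N$ is a linear combination of operators $x^\lambda D^\mu$ with $\abs\lambda+\abs\mu\le N$, and the sum of the moduli of the coefficients is at most $N!$. Hence $\norm\varphi_{(N)}\le C^{N+1}N^{3N}$, which gives the first assertion.

For the second one, we use (\ref{growth}) and the inequalities $2+\abs t\le s^2$ and $s+cN\le(s+N)^c$:
$$ \norm{e^{itX}h}_{(N)}\le s^{2cN}(s+cN)^{\kappa(cN+1)}\le(s+N)^{(2c+\kappa c^2)(N+1)}. $$
The case of $Xh$ follows in the same way from $\norm{Xh}_{(N)}\le c\norm h_{(N+c)}$. \bb

\subsection{The approximation of a product of exponentials by a polynomial}\label{secapprox}

We consider a sequence of observables $X_1,\dots,X_r$, in which repetitions are allowed, and a distribution $f\in\cS'$ which decays to order $\alpha_j$ along $X_j$ for each $j$. We fix real numbers
$$ b_j<1-\frac1{\alpha_j}. $$
For an integer $s\ge2$, a point $\tau$ of the cube $[-s,s]^r$ and positive integers $L_1,\dots,L_r$, we write
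\begin{equation}\label{YET}
Y_j=s^{b_j-1}X_j,\qquad E_j=e^{i\tau_jY_j},\qquad T_j=\sum_{0\le k<L_js}\frac{(i\tau_jY_j)^k}{k!}.
\end{equation}
Note that $s^{b_j-1}\le1$, so that Proposition \ref{test} applies to $Y_j$ and to $E_j^{\pm1}$.

\begin{prop}\label{approx}
Given $\kappa$ and $\Lambda$, we can choose the integers $L_j>\Lambda$ and a number $s_0$ in such a way that
\begin{equation}\label{approxineq}
\big|\ip{E_p\cdots E_1f}h-\ip{T_p\cdots T_1f}h\big|\le1
\end{equation}
for all $s\ge s_0$, $\tau\in[-s,s]^r$, $h\in\cT(s,\kappa)$ and $1\le p\le r$.
\end{prop}

\Remark The $L_j$ do not depend on $s$. Each of them will be much larger than the previous ones, so that the decay along $X_j$ absorbs the cost of commuting a power of $X_j$ with $T_{j-1}\cdots T_1$.
\medskip

\Proof We start from
$$ E_p\cdots E_1-T_p\cdots T_1=\sum_{j=1}^pE_p\cdots E_{j+1}(E_j-T_j)T_{j-1}\cdots T_1. $$
We choose the $L_j$ one after the other, so that the contribution of the $j$-th term to (\ref{approxineq}) is at most $s^{-s}$ for large $s$. This will prove the proposition.

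Suppose that $L_1,\dots,L_{j-1}$ have been chosen. We drop the index $j$ from $X_j,Y_j,\alpha_j,b_j,L_j$, and we put
$$ K=Ls,\qquad B=T_{j-1}\cdots T_1,\qquad \delta=1-\frac1\alpha-b>0. $$
In what follows, $c_1,\dots,c_4$ are positive integers which may depend on $L_1,\dots,L_{j-1}$, but not on $L$, $s$, $\tau$, $h$ or $p$.

Taylor's formula reads
$$ E_j-T_j=\frac{(i\tau_j)^K}{(K-1)!}\int_0^1(1-u)^{K-1}e^{iu\tau_jY}Y^Kdu. $$
It holds on $\cS$, and on $\cS'$ by duality. Since $s^K/K!\le e^s$, the contribution of the $j$-th term is at most
\begin{equation}\label{jterm}
e^s\sup_{0\le u\le1}\abs{\ip{Y^KBf}{h_u}},\qquad h_u=e^{-iu\tau_jY}E_{j+1}^{-1}\cdots E_p^{-1}h.
\end{equation}
By Proposition \ref{test}, $h_u$ belongs to $\cT(s,\kappa')$, where $\kappa'$ depends only on $\kappa$ and on the observables.

The definition of the $T_l$ shows that $B$ has size $(c_1s,e^{c_1s})$. By Proposition \ref{basic}, $\ad_X^lB=0$ for $l>c_2s$. Each application of $\ad_X$ adds a constant to the first component of the size and multiplies the second one by a constant. All the operators $\ad_X^lB$ therefore have size $(c_3s,e^{c_3s})$. We now use (\ref{binomial}), move $\ad_X^lB$ to the test function, and apply (\ref{moments}):
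$$ \abs{\ip{Y^KBf}{h_u}}\le s^{(b-1)K}\,2^K\,C^{K+1}K^{K/\alpha}\,e^{c_3s}\norm{h_u}_{(N+c_3s)}. $$
We have $s^{(b-1)K}K^{K/\alpha}=(L^{1/\alpha}s^{-\delta})^K$ and
$$ \norm{h_u}_{(N+c_3s)}\le(s+N+c_3s)^{\kappa'(N+c_3s+1)}. $$
The quantity (\ref{jterm}) is thus at most
$$ s^{c_4s}\big(2CL^{1/\alpha}s^{-\delta}\big)^{Ls}. $$
We choose $L>\Lambda$ with $\delta L\ge2c_4+2$. For large $s$ we have $2CL^{1/\alpha}\le s^{\delta/2}$, and the last expression is at most $s^{-s}$. \bb

\section{The uncertainty principle for square integrable functions}

\subsection{The commutators of weight greater than one}

\begin{definition}
Consider observables $X_1,\dots,X_p$ and exponents $\alpha_1,\dots,\alpha_p$ in $(0,\infty]$. A commutator is an expression obtained from the $X_j$ by iterating the bracket, such as $[[X_1,X_2],[X_1,X_3]]$. Its weight is the sum of the numbers $1-1/\alpha_j$ over its entries, counted with multiplicity. We identify a commutator with its value in $\cW$.
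\end{definition}

\begin{theorem}\label{kill}
If $f\in L^2(\RR^n)$ decays to order $\alpha_j$ along $X_j$ for each $j$, then $Wf=0$ in $\cS'$ for every commutator $W$ of weight greater than one.
\end{theorem}

\Proof By the Jacobi identity, a commutator is a linear combination of nested commutators with the same entries. After renumbering the entries, with repetitions, we can assume that
$$ W=\ad_{X_1}\ad_{X_2}\cdots\ad_{X_{r-1}}X_r. $$
We have $r\ge2$, since a single observable has weight at most one. We choose $b_j<1-1/\alpha_j$ such that $w=b_1+\dots+b_r>1$, and we use the notations (\ref{YET}).

Let $\varphi$ be a Gevrey test function. For $t\in[-1,1]^{r-1}$, we put
$$ \tau_j=st_j\quad(j<r),\qquad U=E_{r-1}\cdots E_1,\qquad h=U\varphi. $$
By Proposition \ref{test}, there is $\kappa$, independent of $s$ and $t$, such that $h$ and $Y_rh$ belong to $\cT(s,\kappa)$. We apply Proposition \ref{approx} with this $\kappa$ and $\Lambda=1$, and we take $s\ge s_0$.

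The function $\tau_r\mapsto\ip{T_r\cdots T_1f}h$ is a polynomial of degree less than $L_rs$. Since the $E_j$ are unitary, (\ref{approxineq}) shows that it is bounded by $\norm f\norm\varphi+1$ on $[-s,s]$. Its derivative at zero is $i\ip{T_{r-1}\cdots T_1f}{Y_rh}$. We estimate this derivative by Proposition \ref{bernstein}, and we use (\ref{approxineq}) again, with $p=r-1$ and the test function $Y_rh$. This gives
$$ \abs{\ip{Uf}{Y_rU\varphi}}\le3L_r(\norm f\norm\varphi+1)+1. $$
In other words, there is a constant $C$ such that, for all $s\ge s_0$ and $t\in[-1,1]^{r-1}$,
\begin{equation}\label{linear}
\big|\ip{s^{b_r}U^{-1}X_rUf}\varphi\big|\le Cs.
\end{equation}

On the other hand, (\ref{conj}) gives
$$ U^{-1}X_rU=\exp(-it_1s^{b_1}\ad_{X_1})\cdots\exp(-it_{r-1}s^{b_{r-1}}\ad_{X_{r-1}})X_r. $$
The scalar product in (\ref{linear}) is therefore a polynomial in $t$ whose degree is bounded independently of $s$, and in which the coefficient of $t_1\cdots t_{r-1}$ is $(-i)^{r-1}s^w\ip{Wf}\varphi$. All norms on a finite dimensional space of polynomials are equivalent, so this coefficient is $O(s)$. Since $w>1$, we get $\ip{Wf}\varphi=0$, and we conclude by the density of the Gevrey test functions. \bb

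\subsection{The last commutator of $P(x)$ with $Q(D)$}

We now consider two real polynomials $P$ and $Q$ on $\RR^n$. We say that they are orthogonal if $\nabla P(x)\cdot\nabla Q(\xi)=0$ for all $x$ and $\xi$. If $H$ is the span of the vectors $\nabla P(x)$, then $P$ depends only on the projection on $H$, and orthogonality means that $Q$ depends only on the projection on $H^\perp$.

\begin{prop}\label{commute}
The operators $P(x)$ and $Q(D)$ commute if and only if $P$ and $Q$ are orthogonal.
\end{prop}

\Proof Put $\Delta=\sum_j\partial_{x_j}\partial_{\xi_j}$. By the Leibniz formula, the symbol of $[Q(D),P(x)]$, with the derivatives placed on the right, is $(e^{-i\Delta}-1)\big(P(x)Q(\xi)\big)$. Since $\Delta$ is locally nilpotent on polynomials, $e^{-i\Delta}-1$ is the product of $\Delta$ with an invertible operator which commutes with it. The symbol is thus zero if and only if $\Delta(P(x)Q(\xi))=\nabla P(x)\cdot\nabla Q(\xi)$ is zero. \bb

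If $P$ and $Q$ are not orthogonal, we denote by $m$ the largest integer such that $\ad_P^mQ(D)\ne0$. We have $1\le m\le\deg Q$. A symmetric element of $\cW$ can have a large kernel in $L^2$, as the example $x_1D_2-x_2D_1$ shows. This does not happen for this particular commutator.

\begin{prop}\label{injective}
If $P$ and $Q$ are not orthogonal and $f\in L^2$ satisfies $(\ad_P^mQ(D))f=0$ in $\cS'$, then $f=0$.
\end{prop}

\Proof We argue by contradiction and assume that $\norm f=1$. For $t\ge1$, we put
$$ A_t=t^{-m}e^{-itP}Q(D)e^{itP},\qquad R=\frac{(-i)^m}{m!}\ad_P^mQ(D). $$
The operator $A_t$ is an observable. By (\ref{conj}), $A_t-R$ has size $(c,c/t)$, and in particular $R$ is symmetric. Our aim is to show that $R$ also annihilates all the functions $f_\eta=e^{i\eta\cdot x}f$, $\eta\in\RR^n$.

We first prove that, for each real $\tau$,
\begin{equation}\label{fixed}
\ip{e^{i\tau A_t}f}f\longrightarrow1\qquad(t\to\infty).
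\end{equation}
The conjugate of a letter by $e^{itP}$ is a combination of words whose length is bounded independently of $t$. By Proposition \ref{basic} applied to $Q(D)$, a fixed power of $\ad_{A_t}$ therefore vanishes on the letters. Since $A_t$ has bounded size, the proof of (\ref{growth}) shows that, for $\varphi\in\cS$, the functions $e^{iuA_t}\varphi$ with $\abs u\le\abs\tau$ and $t\ge1$ form a bounded subset of $\cS$. As $Rf=0$, we get
$$ \ip f{e^{i\tau A_t}\varphi-\varphi}=\int_0^\tau\ip f{i(A_t-R)e^{iuA_t}\varphi}du\longrightarrow0. $$
By unitarity, the left hand side tends to zero for all $\varphi\in L^2$. The choice $\varphi=f$ gives (\ref{fixed}).

Let $\mu_t$ be the probability measure $\abs{\cF(e^{itP}f)}^2d\xi$. Then (\ref{fixed}) says that $\int e^{i\tau t^{-m}Q}d\mu_t$ tends to $1$. By L\'evy's continuity theorem, $\mu_t\{\abs Q>\lambda t^m\}$ tends to zero for every $\lambda>0$.

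Replacing $f$ by $f_\eta$ translates $\mu_t$ by $\eta$, and it changes the measure of any set by at most $2\norm{f_\eta-f}$, whatever the value of $t$. Given $\varepsilon>0$, we choose a ball $\Omega$ centered at the origin on which $\norm{f_\eta-f}\le\varepsilon$. For fixed $\lambda>0$ and large $t$, we then have
$$ \mu_t\{\xi:\ \abs{Q(\xi+\eta)}>\lambda t^m\}\le3\varepsilon\qquad\text{for all }\eta\in\Omega. $$
We integrate this inequality over $\Omega$. By Fubini's theorem and Markov's inequality, for all $\xi$ outside a set of $\mu_t$-measure at most $6\varepsilon$, the polynomial $\eta\mapsto Q(\xi+\eta)$ is bounded by $\lambda t^m$ on at least half of $\Omega$. Now fix $\eta_0\in\RR^n$. Proposition \ref{remez} gives $\abs{Q(\xi+\eta_0)}\le C\lambda t^m$ for these $\xi$, where $C$ depends only on $\Omega$, $\eta_0$ and $\deg Q$. Since $\lambda$ is arbitrary, and then $\varepsilon$ is arbitrary, we obtain
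$$ \mu_t\{\xi:\ \abs{Q(\xi+\eta_0)}>\lambda t^m\}\longrightarrow0\qquad\text{for every }\lambda>0. $$
Thus (\ref{fixed}) holds for $f_{\eta_0}$, which means that $e^{i\tau A_t}f_{\eta_0}$ tends to $f_{\eta_0}$ in $L^2$ for every $\tau$.

For $\varphi\in\cS$, we have $\norm{e^{i\tau A_t}\varphi-\varphi-i\tau A_t\varphi}\le\frac12\tau^2\norm{A_t^2\varphi}$. We take the scalar product with $f_{\eta_0}$ and let $t$ tend to infinity:
$$ \abs\tau\,\abs{\ip{f_{\eta_0}}{R\varphi}}\le\tfrac12\tau^2\norm{R^2\varphi}. $$
Letting $\tau$ tend to zero, we find $Rf_{\eta_0}=0$.

Finally, write $R=\sum r_\nu(x)D^\nu$. We have proved that $\sum r_\nu(x)(D+\eta)^\nu f=0$ for all $\eta$. If $\nu$ has maximal length among the indices with $r_\nu\ne0$, the coefficient of $\eta^\nu$ in this identity is $r_\nu f$. Since the polynomial $r_\nu$ is nonzero almost everywhere, $f=0$, which is a contradiction. \bb

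\subsection{Morgan's theorem and annihilating pairs for arbitrary polynomials}

\begin{theorem}\label{morgan}
Let $P$ and $Q$ be real polynomials which are not orthogonal, and let $f\in L^2(\RR^n)$. Assume that $f$ decays to order $\alpha$ along $P$, that $\hat f$ decays to order $\beta$ along $Q$, and that
$$ \frac1\alpha+\frac1{m\beta}<1. $$
Then $f=0$. In particular, this holds whenever $\frac1\alpha+\frac1\beta<1$.
\end{theorem}

\Remark The strict inequality cannot be relaxed for any value of $m$, as one sees by taking $n=1$, $P=x$ and $Q=\xi^m$ in the classical theorem.
\medskip

\Proof The weight of $\ad_P^mQ(D)$ is $m(1-\frac1\alpha)+1-\frac1\beta$, which is greater than one. We apply Theorem \ref{kill} and Proposition \ref{injective}. \bb

\begin{theorem}\label{annihilating}
Let $P$ and $Q$ be real polynomials on $\RR^n$, and let $A>\inf\abs P$ and $B>\inf\abs Q$. The sets $\{\abs P\le A\}$ and $\{\abs Q\le B\}$ form an annihilating pair if and only if $P$ and $Q$ are not orthogonal.
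\end{theorem}

\Proof If $P$ and $Q$ are not orthogonal, we apply Proposition \ref{examples} and Theorem \ref{morgan} with $\alpha=\beta=\infty$. If they are orthogonal, $P$ is a function on a subspace $H$ and $Q$ is a function on $H^\perp$. We choose nonzero Schwartz functions $g$ on $H$ and $h$ on $H^\perp$ such that $g$ is supported in $\{\abs P<A\}$ and $\hat h$ in $\{\abs Q<B\}$. The function $g\otimes h$ shows that the pair is not annihilating. \bb

\section{The uncertainty principle for Schwartz functions}

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{main}
Let $X_1,\dots,X_p$ be observables and let $\alpha_1,\dots,\alpha_p\in(1,\infty]$. The following statements are equivalent.
\begin{enumerate}
\item There is a nonzero $f\in\cS$ which decays to order $\alpha_j$ along $X_j$ for each $j$.
\item Every commutator of weight greater than one is zero.
\item There are a nonzero $f\in\cS$ and constants $C$, $C_N$ such that $\norm{X_j^kf}_{(N)}\le C_NC^kk^{k/\alpha_j}$ for all $j$, $k$ and $N$.
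\end{enumerate}
\end{theorem}

\Remark This contains the criterion stated in the introduction. Indeed, (\ref{problem}) implies statement 1 by Proposition \ref{examples}. Conversely, if $X_j=V^{-1}P(x)V$ and $\alpha_j=\alpha$, statement 3 gives $\sup\abs{P^kVf}\le C^{k+1}k^{k/\alpha}$. If $\alpha=\infty$, it follows that $Vf$ vanishes where $\abs P>C$. If $\alpha<\infty$, we take for $k$ the integer part of $(\abs{P(x)}/eC)^\alpha$ and get $\abs{Vf}\le C'e^{-c\abs P^\alpha}$.
\medskip

It is clear that 3 implies 1. To prove that 1 implies 2, let $W$ be a commutator of weight greater than one. For every $B\in\cW$, the function $Bf$ belongs to $L^2$, and it has the same orders of decay as $f$ by Proposition \ref{examples}. Theorem \ref{kill} gives $WBf=0$. Thus $W$ belongs to the annihilator of the nonzero module $\cW f$, which is a proper two-sided ideal of $\cW$. Since $\cW$ is simple, $W=0$.

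In the next two subsections, we assume statement 2 and we prove statement 3.

\subsection{The existence of a group representation}

We write $a_j=1-1/\alpha_j$, so that $0<a_j\le1$. We grade the free real Lie algebra on $p$ generators $e_1,\dots,e_p$ by giving the weight $a_j$ to $e_j$. The homogeneous elements of weight greater than one span an ideal, and we denote the quotient by $\xn$. It is a finite dimensional nilpotent Lie algebra, graded by weights in $(0,1]$. By statement 2, there is a homomorphism of Lie algebras $\rho:\xn\to\cW$ with $\rho(e_j)=iX_j$. Its values are skew-symmetric on $\cS$.

Let $G$ be the simply connected group with Lie algebra $\xn$. We identify it with $\xn$ by the exponential map. The group law is then polynomial and the Lebesgue measure is a Haar measure. For $\lambda>0$, the dilation $\delta_\lambda$, which multiplies the vectors of weight $w$ by $\lambda^w$, is an automorphism of $G$. We write $\abs y$ for a euclidean norm on $\xn$.

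General theorems on the integration of Lie algebras of operators can be found in \cite{JM}. In our situation there is a short direct argument.

\begin{prop}\label{integration}
There is a homomorphism $\pi:G\to\cG$ such that $\pi(\exp te_j)=e^{itX_j}$. For $\varphi\in\cS$, the map $y\mapsto\pi(y)\varphi$ is continuous from $G$ to $\cS$, and each norm $\norm{\pi(y)\varphi}_{(N)}$ is bounded by a polynomial in $\abs y$.
\end{prop}

\Proof Consider the vectors $\Ad(g)e_j$, where $g$ is a finite product of elements $\exp te_l$. Their span contains the $e_j$ and is stable under the operators $\ad_{e_l}$, so it is equal to $\xn$. We choose among them a basis $v_1,\dots,v_d$. By (\ref{conj}), $\rho(v_l)=iB_l$, where $B_l$ is conjugate under $\cG$ to one of the $X_j$, and is therefore an observable.

The map $\gamma(u)=\exp(u_1v_1)\cdots\exp(u_dv_d)$ is a diffeomorphism from a bounded neighborhood of zero in $\RR^d$ onto a neighborhood $\Omega$ of the identity. On $\Omega$, we define
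$$ \pi(\gamma(u))=e^{iu_1B_1}\cdots e^{iu_dB_d}. $$
We have $(\partial_l\gamma)\gamma^{-1}=\Ad\big(\exp(u_1v_1)\cdots\exp(u_{l-1}v_{l-1})\big)v_l$. Differentiating the product of operators and using (\ref{conj}), we find
$$ \partial_l\,\pi(\gamma)\varphi=\rho\big((\partial_l\gamma)\gamma^{-1}\big)\pi(\gamma)\varphi. $$
It follows that, along any smooth path $g(t)$ in $\Omega$, the function $\Phi(t)=\pi(g(t))\varphi$ satisfies
\begin{equation}\label{ode}
\Phi'(t)=\rho\big(g'(t)g(t)^{-1}\big)\Phi(t).
\end{equation}
By skew-symmetry, a solution of (\ref{ode}) with values in $\cS$ has constant $L^2$ norm, so it is determined by its initial value.

If $g_0$ is close to the identity and $g(t)$ is a short path issued from the identity, then $\pi(g(t)g_0)\varphi$ and $\pi(g(t))\pi(g_0)\varphi$ both satisfy (\ref{ode}) and agree at $t=0$. They are therefore equal, and $\pi$ is a local homomorphism. As $G$ is simply connected, the germ of $\pi$ extends to a homomorphism from $G$ to $\cG$ \cite[Chapter II]{Chevalley}. The same uniqueness gives $\pi(\exp te_j)=e^{itX_j}$ for small $t$, hence for all $t$. The maps $y\mapsto\pi(y)\varphi$ are continuous at the identity, hence everywhere.

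Finally, by the choice of the $v_l$, every element of $\Omega$ is a product of a fixed number of factors $\exp te_j$ with $\abs t\le C$. Any $y\in G$ lies in $\delta_\lambda\Omega$ for some $\lambda$ with $1\le\lambda\le C(1+\abs y)^C$. It is then a product of the same number of factors $\exp te_j$ with $\abs t\le C\lambda$, and the polynomial bound follows from (\ref{growth}). \bb

\subsection{The construction of a function with the required decay}

We choose a basis of $\xn$ made of homogeneous vectors, with weights $w_1,\dots,w_d$, and we denote the corresponding coordinates by $y_1,\dots,y_d$. We put
$$ \sigma(y)=\sum_{w_l<1}\abs{y_l}^{1/w_l}. $$
For $w<1$, we take the function $\psi_w$ of Proposition \ref{gs}. We take for $\psi_1$ the Fourier transform of a nonzero smooth function with compact support, so that for all $M$
$$ \abs{\psi_1(u+iv)}\le C_M(1+\abs u)^{-M}e^{C\abs v}. $$
These estimates are preserved, with other constants, when $\psi(z)$ is replaced by $\psi(z)\overline{\psi(\bar z)}$, or is dilated. We can thus assume that each $\psi_w$ is a probability density on $\RR$, as concentrated near the origin as we wish.

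We fix a nonzero $\varphi\in\cS$ and define
$$ \Psi(y)=\prod_{l=1}^d\psi_{w_l}(y_l),\qquad f=\int_G\Psi(y)\,\pi(y)\varphi\,dy. $$
By Proposition \ref{integration}, the integral converges in $\cS$. If $\Psi$ is concentrated enough, $f$ is close to $\varphi$ in $L^2$, so that $f\ne0$.

We now fix $j$ and write $a=a_j$. For real $z$, the invariance of the Haar measure gives
\begin{equation}\label{orbit}
e^{izX_j}f=\int_G\Psi\big(\exp(-ze_j)\,y\big)\,\pi(y)\varphi\,dy.
\end{equation}
The coordinates of $\exp(-ze_j)\,y$ have the form $y_l+R_l(z,y)$, where $R_l$ is a polynomial which vanishes for $z=0$. Since the dilations are automorphisms, $R_l$ is homogeneous of weight $w_l$ when $z$ is given the weight $a$. Each monomial of $R_l$ contains a factor $z^k$ with $k\ge1$, so it involves only coordinates of weight less than one, and its modulus is at most a constant times
$$ \big(\abs z^{1/a}\big)^{ka}\sigma(y)^{w_l-ka}. $$
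By Young's inequality, we get for every $\varepsilon>0$, all $z\in\CC$ and all real $y$
\begin{equation}\label{young}
\abs{R_l(z,y)}^{1/w_l}\le\varepsilon\sigma(y)+C_\varepsilon\abs z^{1/a}.
\end{equation}

The estimates on the functions $\psi_w$ imply
\begin{align*}
\abs{\psi_{w_l}(y_l+R_l)}&\le C\exp\big(-c\abs{y_l}^{1/w_l}+C\abs{R_l}^{1/w_l}\big)&&\text{if }w_l<1,\\
\abs{\psi_{w_l}(y_l+R_l)}&\le C_M(1+\abs{y_l})^{-M}\exp(C\abs{R_l})&&\text{if }w_l=1,
\end{align*}
where $c$ and $C$ do not depend on $M$. We multiply these inequalities and use (\ref{young}) with a small $\varepsilon$. We obtain, for all $M$,
$$ \big|\Psi\big(\exp(-ze_j)\,y\big)\big|\le C_M(1+\abs y)^{-M}\exp\big(C\abs z^{1/a}\big). $$
The right hand side of (\ref{orbit}) is therefore an entire function of $z$ with values in $\cS$, whose norm $\norm\cdot_{(N)}$ is at most $C_N\exp(C\abs z^{1/a})$. For $k\ge1$, Cauchy's inequality on the circle $\abs z=k^a$ gives
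$$ \norm{X_j^kf}_{(N)}\le C_N\,k!\,k^{-ak}e^{Ck}\le C_Ne^{Ck}k^{k/\alpha_j}. $$
This is statement 3, and Theorem \ref{main} is proved. \bb

\subsection{Some examples}

In these examples, all the exponents are greater than one.
\begin{itemize}
\item If all the $\alpha_j$ are equal to $\alpha<\infty$, a commutator with $\ell$ entries has weight $\ell(1-\frac1\alpha)$. A nonzero Schwartz function with the prescribed decay exists if and only if the $X_j$ generate a nilpotent Lie algebra of step at most $\frac\alpha{\alpha-1}$.
\item On $\RR^3$, take $P=x_1^2x_2$ and $Q=\xi_1\xi_3$. Up to scalar factors, the only nonzero commutators with several entries are $[Q(D),P]=-2ix_1x_2D_3$ and $[Q(D),[Q(D),P]]=-2x_2D_3^2$. The condition for existence is $\frac1\alpha+\frac2\beta\ge2$.
\item Let $S$ be a real polynomial and $u(t)=e^{-itS(D)}f$ the solution of $i\partial_tu=S(D)u$. The function $u(t_j)$ decays along $P_j$ if and only if $f$ decays to the same order along the observable $P_j(x+t_j\nabla S(D))$. Theorem \ref{main} thus decides which rates of decay a nonzero Schwartz solution can have at finitely many times. For the Airy equation, $x$ and $x+3tD^2$ generate an algebra of step three if $t\ne0$, and we recover the exponent $\frac32$ which occurs in \cite{EKPV}.
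\end{itemize}

\Remark The proof that 1 implies 2 is valid for all positive exponents, but the converse is not. For $n=1$, $P=x^3$, $Q=\xi^3$ and $\alpha=\beta=1$, all the weights are zero, while Hardy's theorem excludes any nonzero solution. We do not know whether $\cS$ can always be replaced by $L^2$ in statement 1.

\section{The uncertainty principle for tempered distributions}

Theorem \ref{annihilating} does not hold for distributions. If $P=x_1x_2$ and $Q=\xi_1\xi_2$, the measure $\delta(x_1)\otimes1$ is supported in $\{P=0\}$ and its Fourier transform in $\{Q=0\}$. We show in this section that, under an explicit condition on $P$ and $Q$, every counterexample is supported in an algebraic hypersurface.

\subsection{A bound for products of powers}

\begin{prop}\label{words}
We keep the assumptions and notations of subsection \ref{secapprox}. Given $\kappa$ and $\Lambda$, there is a constant $C$ such that
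$$ \big|\ip{Y_r^{k_r}\cdots Y_1^{k_1}f}h\big|\le C^s $$
for all large $s$, all $h\in\cT(s,\kappa)$ and all integers $0\le k_j\le\Lambda s$.
\end{prop}

\Proof By Proposition \ref{test}, $E_1^{-1}\cdots E_r^{-1}h$ belongs to some $\cT(s,\kappa')$. Since $f$ is tempered, we get $\abs{\ip{E_r\cdots E_1f}h}\le s^c$ on the cube $[-s,s]^r$. We choose the $L_j>\Lambda$ as in Proposition \ref{approx}. The polynomial $\tau\mapsto\ip{T_r\cdots T_1f}h$ is then bounded by $s^c+1$ on this cube, and its degree in $\tau_j$ is less than $L_js$.

Since $k_j<L_js$, its derivative of order $(k_1,\dots,k_r)$ at the origin is, up to a power of $i$, the scalar product which we want to estimate. Proposition \ref{bernstein}, applied to each variable in turn, bounds it by $(s^c+1)\prod_j(3L_j)^{k_j}\le C^s$. \bb

\subsection{The support of a distribution with polynomial weights}

Let $P$ and $Q$ be real polynomials. We assume that $Q$ has degree $q\ge1$, and we denote by $Q_q$ its homogeneous part of degree $q$. Given $\alpha,\beta\in(0,\infty]$, we define polynomials $P_r$ and numbers $w_r$ by
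$$ P_0=P,\quad P_{r+1}=Q_q(\nabla P_r),\qquad w_0=1-\frac1\alpha,\quad w_{r+1}=qw_r+1-\frac1\beta. $$
We will see that $P_r$ is a multiple of a commutator of weight $w_r$.

\begin{theorem}\label{distrib}
Let $f\in\cS'$ decay to order $\alpha$ along $P(x)$ and to order $\beta$ along $Q(D)$. If $w_r>1$, the support of $f$ is contained in $\{P_r=0\}$.
\end{theorem}

\Remark In particular, if $f$ is supported in $\{\abs P\le A\}$ and $\hat f$ in $\{\abs Q\le B\}$, then $f$ is supported in $\{Q_q(\nabla P)=0\}$.
\medskip

\Proof For any real polynomial $S$, we have $e^{itS}Q(D)^ke^{-itS}=Q(D-t\nabla S)^k$. The coefficient of $t^{qk}$ in this expression is $(-1)^{qk}Q_q(\nabla S)^k$. Comparing with (\ref{conj}) for $S=P_r$, we get
\begin{equation}\label{power}
P_{r+1}^k=\frac{(-i)^{qk}}{(qk)!}\ad_{P_r}^{qk}\big(Q(D)^k\big)=(-i)^{qk}\sum_{l+l'=qk}\frac{(-1)^{l'}}{l!\,l'!}P_r^l\,Q(D)^k\,P_r^{l'}.
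\end{equation}

We define $\ell_0=1$ and $\ell_{r+1}=q\ell_r+1$, so that
$$ w_r=q^r\Big(1-\frac1\alpha\Big)+(\ell_r-q^r)\Big(1-\frac1\beta\Big). $$
We claim that, for all $k\ge0$, $P_r^k$ is a linear combination of products with the following properties:
\begin{itemize}
\item each product has $2^{r+1}-1$ factors, which are alternately powers of $P$ and of $Q(D)$, the first and the last being powers of $P$;
\item the sum of the exponents of $P$ is $q^rk$, and that of the exponents of $Q(D)$ is $(\ell_r-q^r)k$;
\item the sum of the moduli of the coefficients is at most $C_r^k/(k!)^{\ell_r-1}$.
\end{itemize}
This is clear for $r=0$. If it is true for $r$, the first two properties follow for $r+1$ from (\ref{power}). Since $l!\,l'!\ge2^{-qk}(k!)^q$ when $l+l'=qk$, the new sum of coefficients is at most
$$ C_r^{qk}\sum_{l+l'=qk}(l!\,l'!)^{-\ell_r}\le C_{r+1}^k(k!)^{-q\ell_r}, $$
which proves the claim.

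We now fix $r$ with $w_r>1$, and we choose $b<1-\frac1\alpha$ and $b'<1-\frac1\beta$ such that
$$ w=q^rb+(\ell_r-q^r)b'>1. $$
We take $k=s$. Each of the products above is $s^{(\ell_r-w)s}$ times the same product formed with $s^{b-1}P$ and $s^{b'-1}Q(D)$. Proposition \ref{words} with $\Lambda=\ell_r$, together with $s!\ge(s/e)^s$, shows that for each $\kappa$ there is a constant $C$ such that
\begin{equation}\label{small}
\abs{\ip{P_r^sf}h}\le C^ss^{(1-w)s}
\end{equation}
for all large $s$ and all $h\in\cT(s,\kappa)$.

Let $\varphi$ be a Gevrey test function supported in $\{P_r\ne0\}$. There is $\delta>0$ such that $\abs{P_r}\ge\delta$ on a complex neighborhood of its support. By Cauchy's inequalities and the Leibniz formula, the functions $h_s=(\delta/P_r)^s\varphi$ are Gevrey test functions with a constant $C_0$ which does not depend on $s$. They belong to $\cT(s,\kappa)$ for a fixed $\kappa$, and (\ref{small}) gives
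$$ \abs{\ip f\varphi}=\delta^{-s}\abs{\ip{P_r^sf}{h_s}}\le(C/\delta)^ss^{(1-w)s}. $$
The right hand side tends to zero, so $f$ vanishes on $\{P_r\ne0\}$. \bb

\subsection{The case of a single polynomial}

When $P=Q$, the polynomials $P_r$ are never zero, whatever the singularities of $P$.

\begin{theorem}\label{selfdual}
Let $P$ be a real polynomial of degree $q\ge2$ and let $\alpha>1$. There is a nonzero polynomial, depending only on $P$ and $\alpha$, whose zero set contains the support of every $f\in\cS'$ such that $f$ and $\hat f$ decay to order $\alpha$ along $P$. In particular, if $f$ and $\hat f$ are measurable functions and
$$ \abs{f(x)}+\abs{\hat f(x)}\le C(1+\abs x)^Me^{-c\abs{P(x)}^\alpha} $$
for some positive constants $c$, $C$ and $M$, then $f=0$ almost everywhere.
\end{theorem}

\Proof We apply Theorem \ref{distrib} with $Q=P$ and $\beta=\alpha$. We have $w_r=\ell_r(1-\frac1\alpha)>1$ for large $r$, so it is enough to show that $P_r\ne0$ for all $r$.

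Let $H$ be the homogeneous part of degree $q$ of $P$. We put $H_0=H$ and $H_{r+1}=H(\nabla H_r)$. The polynomial $H_r$ is homogeneous of degree $d_r\ge2$, where $d_0=q$ and $d_{r+1}=q(d_r-1)$. By induction, $P_r$ is the sum of $H_r$ and of terms of degree less than $d_r$.

Let $x_0$ be a point of the unit sphere at which $\abs H$ is maximal. Then $\nabla H(x_0)=\lambda_0x_0$, with $\lambda_0=qH(x_0)\ne0$. Assume that $\nabla H_r(x_0)=\lambda_rx_0$ with $\lambda_r\ne0$, and let $H_r''$ be the Hessian matrix of $H_r$. Euler's identity gives $H_r''(x_0)x_0=(d_r-1)\lambda_rx_0$, so that
$$ \nabla H_{r+1}(x_0)=H_r''(x_0)\nabla H(\lambda_rx_0)=(d_r-1)\lambda_0\lambda_r^q\,x_0. $$
By induction, $\nabla H_r(x_0)$ is a nonzero multiple of $x_0$ for all $r$. Hence $H_r\ne0$ and $P_r\ne0$.

The last assertion follows from Proposition \ref{examples}, since the zero set of $P_r$ has measure zero. \bb

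\Remark For $q=2$, Gaussians show that the condition $\alpha>1$ cannot be weakened. For two different polynomials, the exponent $1$ can be the exact threshold in any degree $k+1\ge2$. Take $P=x_1x_2^k$ and $Q=\xi_1^k\xi_2$. Each $P_r$ is a nonzero monomial divisible by $x_1x_2$, so no nonzero function satisfies (\ref{problem}) with $\alpha=\beta>1$. If $\alpha=\beta<1$, there is a nonzero function $g$ with $\abs{g(x)}\le Ce^{-\abs x^\alpha}$ and $\hat g$ supported in $[-1,1]$, and $f(x)=g(x_1)\hat g(x_2)$ satisfies (\ref{problem}).

\end{document}
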